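\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\del}{\partial}
\newcommand{\lra}{\longrightarrow}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\trace}{trace}

\title{A short proof of the Hawking--Penrose theorem\\
for weighted Lorentz--Finsler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

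\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the weighted Finsler Hawking--Penrose theorem
of Lu, Minguzzi and Ohta, for all their effective dimensions and the whole $\epsilon$-range.
A cutoff in the index form replaces the Riccati and Raychaudhuri equations,
and a suitable choice of a point on a large Riemannian sphere replaces
the theory of Cauchy developments and horizons.
From causality theory we assume only the local theory and the limit curve theorem.
\end{abstract}

\section{Introduction}

The purpose of this article is to simplify the proof of the singularity theorems
for \emph{weighted Lorentz--Finsler manifolds} due to Lu, Minguzzi and Ohta \cite{LMO}.
We concentrate on the one that requires the whole of their analysis,
the generalization \cite[Theorem~8.9]{LMO} of the theorem of Hawking and Penrose \cite{HP}.
It is proved below as Theorem~\ref{th:HP}, with the same hypotheses and conclusion,
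and including the extremal case $N=0$.

The theorem unifies two lines of research:
singularity theorems for Finsler spacetimes \cite{AJ,Min-Ray},
and those for Lorentzian manifolds with a weight \cite{Ca,GW,WW1,WW2}.
Its curvature hypothesis is $\Ric_N \ge 0$, where the effective dimension $N$
may be infinite or negative.
Its conclusion is that a single geodesic is incomplete for a whole family of time parameters
$\tau_\epsilon$, with $\epsilon$ in a range determined by $N$.
The theorems of Hawking and of Penrose, though not that of Hawking--Penrose,
were recently extended to Finsler structures of low regularity in \cite{EMOO}.

\subsection{The structure of the proof}

We keep the division into three steps used in \cite{LMO}.

\begin{enumerate}[I.]
\item
Along a complete geodesic, the curvature hypotheses force the index form to take negative values.
\item
Along a maximizing causal geodesic, the index form is nonnegative.
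\item
In a chronological spacetime without causal lines,
every nonempty compact set emits a lightlike ray.
\end{enumerate}

In \cite{LMO}, Step~I is a statement about conjugate and focal points.
It is derived from weighted Riccati and Raychaudhuri equations, a blow-up argument,
and a limit of Lagrange tensor fields as in \cite[Chapter~12]{BEE}.
Steps~II and III are quoted there from \cite{Min-Ray,Min-causality}.
Here we prove all three steps, treating timelike and lightlike geodesics together.

For Step~I we integrate one scalar identity, \eqref{eq:key},
in which the $\epsilon$-range appears as the sign of a coefficient.
The genericity condition is then handled by the Cauchy--Schwarz inequality.
The closest earlier work is that of Chicone and Ehrlich \cite{CE},
who found conjugate points on complete geodesics by the index form in the unweighted case;
for focal points see \cite[Chapter~10]{ON} and \cite{FK}.
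Weighted index forms appear in \cite{Qi}, and test fields with an exponential factor in \cite{Wy}.
Our use of the Cauchy--Schwarz inequality is borrowed from the theory of
ground states of Schr\"odinger operators (see \cite{PT}).
Step~II is the classical variation of \cite[Proposition~4.5.12]{HE}
and \cite[Proposition~10.48]{ON}; see \cite{AJ} for a Finsler version.
That one needs only the failure of maximization, and not conjugate points,
was exploited in \cite{GGKS}.

The main new point is in Step~III, and it applies equally to Lorentzian manifolds.
The proofs known to us \cite{HP,HE,BEE,Min-causality,KOSS} study the Cauchy development
of the horismos of a trapped set, and show that its Cauchy horizon is non-compact or empty.
We use neither object.
Instead we observe that a large Riemannian sphere about a compact set $S$
contains a point $p \in I^+(S)$ such that all timelike curves from $S$ to $p$
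stay inside a slightly larger sphere (Lemma~\ref{lm:far}).
The iteration that proves this is related to the one in \cite[Lemma~8.2.1]{HE},
where it is performed near a horizon.
The line is then obtained as a limit of maximizing segments through a compact set,
as in \cite{HP} and in Beem and Ehrlich's theory of causal disconnection \cite{BE}.

\subsection{Notations and organization of the paper}

Our conventions are those of \cite{LMO}; in particular $\dim M=n+1$.
We fix an auxiliary complete Riemannian metric $h$ on $M$,
so that \emph{bounded} means relatively compact.

Sections~\ref{sc:pre} and \ref{sc:wRic} contain definitions and the standard facts we assume.
Steps~I, II and III occupy Sections~\ref{sc:index}, \ref{sc:max} and \ref{sc:line}.
In Section~\ref{sc:sing} we prove the main theorem,
and explain how the other singularity theorems and the Bonnet--Myers theorem of \cite{LMO} follow.

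\section{Finsler spacetimes}\label{sc:pre}

A \emph{Finsler spacetime} $(M,L)$ consists of a connected manifold $M$,
a function $L:TM \lra \R$ and a time orientation.
The function $L$ is positively $2$-homogeneous and smooth off the zero section,
and its fiberwise Hessian $g_v$ has signature $(-,+,\dots,+)$ at each $v \ne 0$.
The time orientation is a vector field on which $L<0$.
It selects a component $\Omega_x$ of $\{L<0\} \cap T_xM$, and we put $\Omega=\bigcup_x \Omega_x$.
We call the elements of $\Omega$ \emph{timelike},
the nonzero elements of $\del\Omega$ \emph{lightlike}, and both kinds \emph{causal}.
Thus all of them are future-directed.

\subsection{Causality theory}

Timelike curves are piecewise $C^1$, and causal curves are locally Lipschitz.
They define the relations $\ll$, $\le$ and the sets $I^\pm(S)$, $J^\pm(S)$ as usual.
A set is \emph{achronal} if it contains no points $x \ll y$,
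and $M$ is \emph{chronological} if $x \ll x$ never holds.
The length of a causal curve is $\ell(\gamma)=\int \sqrt{-2L(\dot\gamma)}\,dt$.
We denote by $d(x,y) \in [0,+\infty]$ the supremum of the lengths of causal curves from $x$ to $y$
(zero if there is none), and put $d(S,y)=\sup_{x \in S}d(x,y)$.

A causal curve is \emph{maximizing} if each of its segments realizes $d$.
A \emph{line} is an inextendible maximizing causal geodesic.
An \emph{$S$-ray} is a future inextendible causal geodesic $\eta:[0,b) \lra M$
with $\eta(0) \in S$ and $\ell(\eta|_{[0,t]})=d(S,\eta(t))$ for all $t>0$.

We use the following basic facts, valid in every Finsler spacetime
(see \cite[Lemma~2, Theorem~6]{Min-conv}, \cite[Section~6]{Min-Ray}
and \cite[Sections~2.1, 2.3, 2.13]{Min-causality}).

\begin{enumerate}[(A)]
\item
The relation $\ll$ is open, and $d$ is lower semi-continuous.
If $x \le y \ll z$ or $x \ll y \le z$, then $x \ll z$.

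\item
Up to parametrization, a maximizing causal curve is a geodesic,
and an achronal causal curve is a maximizing lightlike geodesic.

\item
Let $\gamma_k:[a_k,b_k] \lra M$ be causal curves parametrized by $h$-arclength,
with $a_k \le 0 \le b_k$ and $\{\gamma_k(0)\}$ bounded.
Extend them to $\R$ by constants.
Along a subsequence, $a_k \to a \ge -\infty$, $b_k \to b \le +\infty$,
and $\gamma_k$ converges locally uniformly to a curve $\gamma$ which is causal on $(a,b)$.
It is future inextendible if $b=+\infty$, and past inextendible if $a=-\infty$.
Moreover, $\ell(\gamma|_{[s,t]}) \ge \limsup_k \ell(\gamma_k|_{[s,t]})$ for all $s<t$.
\end{enumerate}

By (A) and (B), a future inextendible causal curve that starts in $S$ and avoids $I^+(S)$
is a lightlike $S$-ray, up to parametrization.

\subsection{Covariant derivatives and curvatures}

Let $D^V$ be the covariant derivative of the Chern connection with reference vector $V \neq 0$
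(see \cite{BCS} and \cite[Section~2]{Min-Ray}).
It is torsion-free, and vector fields $V,W$ along a curve with parameter $s$ satisfy
\begin{equation}\label{eq:metric}
\del_s [g_V(V,W)] =g_V(D^V_s V,W) +g_V(V,D^V_s W).
\end{equation}
Recall also that $g_V(V,V)=2L(V)$.

Along a causal geodesic $\eta$, write $\ip{\cdot}{\cdot}=g_{\dot\eta}$ and $V'=D^{\dot\eta}_t V$.
This derivative is compatible with $\ip{\cdot}{\cdot}$.
The \emph{curvature endomorphism} $\sR=R_{\dot\eta}$ arises by linearizing the geodesic equation:
If $\zeta(t,s)$ is any variation of $\eta$ with variational field $V$, and $T=\del_t\zeta$, then
\begin{equation}\label{eq:lin}
D^T_s D^T_t T \big|_{s=0} =V''+\sR V.
\end{equation}
It is symmetric, $\sR\dot\eta=0$, and $\Ric(\dot\eta)=\trace\sR$.

Put
\[ (Q,m):=\begin{cases}
 (\dot\eta^{\perp},\,n) & \text{if $\eta$ is timelike},\\
 (\dot\eta^{\perp}/\R\dot\eta,\,n-1) & \text{if $\eta$ is lightlike}.
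 \end{cases} \]
Then $Q$ is a bundle of rank $m$ over $\eta$ on which $\ip{\cdot}{\cdot}$ is positive-definite.
The derivative and $\sR$ descend to $Q$, and the trace of $\sR$ on $Q$ is still $\Ric(\dot\eta)$.
We trivialize $Q$ by a parallel orthonormal frame $E_1,\dots,E_m$.
When discussing curvature along lightlike geodesics, we assume $n \ge 2$.

\section{Weighted Ricci curvature}\label{sc:wRic}

The notions in this section are those of \cite{LMO}, written in terms of $m$.
A \emph{weight} is a smooth, positively $0$-homogeneous function $\psi$ on the causal vectors.
Along a causal geodesic $\eta:(a,b) \lra M$ we abbreviate $\psi(\dot\eta(t))$ to $\psi(t)$, and set
\[ \Ric_N(\dot\eta):=\Ric(\dot\eta)+\psi''-\frac{\psi'^2}{N-n}. \]
The cases $N=+\infty$ and $N=n$ are defined by the limits $N \to +\infty$ and $N \downarrow n$.
The \emph{causal $N$-convergence condition} asks that $\Ric_N \ge 0$ on all causal vectors.

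\begin{definition}[$\epsilon$-range, $\epsilon$-completeness]\label{df:eps}
For $N \in (-\infty,n-m] \cup [n,+\infty]$, the \emph{$\epsilon$-range} of $\eta$ is given by
\begin{equation}\label{eq:range}
\epsilon=0 \ \text{ if } N=n-m, \qquad
\epsilon^2<1+\frac{m}{N-n} \ \text{ otherwise}.
\end{equation}
For $N=n$ it is all of $\R$.
Put
\[ w:=\e^{(1-\epsilon)\psi/m}, \qquad \tau_\epsilon:=\int w^{-2}\,dt. \]
We call $\eta$ \emph{future $\epsilon$-complete} if $\tau_\epsilon$ is unbounded above,
and \emph{$\epsilon$-complete} if it is unbounded both above and below.
Incompleteness means the failure of the respective property.
\end{definition}

The bound in \eqref{eq:range} is $N/(N-n)$ in the timelike case
and $(N-1)/(N-n)$ in the lightlike case, so these are the two ranges of \cite{LMO}.

\begin{definition}[Genericity]\label{df:gen}
For $N \ne n-m$, the geodesic $\eta$ is \emph{generic} if $\sR:Q \lra Q$ is nonzero at some point.
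In the extremal case $N=n-m$, we require this of $\sR+(\psi''/m+\psi'^2/m^2)\Id$ instead.
The \emph{causal genericity condition} asks that all inextendible causal geodesics be generic.
\end{definition}

For $n=1$ we have $Q=0$ along lightlike geodesics, so this condition forces $n \ge 2$.

\section{Weighted index form}\label{sc:index}

Throughout this section, $\eta:(a,b) \lra M$ is a causal geodesic with $\Ric_N(\dot\eta) \ge 0$,
where $N \in (-\infty,n-m] \cup [n,+\infty]$, and $\epsilon$ satisfies \eqref{eq:range}.
We may assume $N \ne n$, since $\Ric_n \le \Ric_{N'}$ for $N'>n$
and a given $\epsilon$ is in the range of $N'$ when $N'$ is close to $n$.
Set
\[ \delta:=\frac{1-\epsilon^2}{m}+\frac{1}{N-n}. \]
Then \eqref{eq:range} says that either $\delta>0$, or $N=n-m$ and $\delta=\epsilon=0$.

The \emph{index form} on piecewise smooth sections of $Q$ is
\[ \cI(V,W):=\int \big( \ip{V'}{W'}-\ip{\sR V}{W} \big)\,dt, \qquad \cI(V):=\cI(V,V). \]
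We write $\cI_{t_0}$ when the integral is restricted to $[t_0,b)$.
Fix $\phi \in C^\infty_c(\R)$ equal to $1$ near $0$, and put
\[ u_k:=w\,\phi(\tau_\epsilon/k). \]
On any compact interval we have $u_k=w$ for all large $k$.

\begin{lemma}[Weighted index inequality]\label{lm:index}
If $\eta$ is future $\epsilon$-complete, then there is a constant $C$ such that,
for all $k \ge 1$ and $t_0 \in (a,b)$,
\begin{equation}\label{eq:index}
\sum_{i=1}^m \cI_{t_0}(u_kE_i) +\frac{\delta}{2}\int_{t_0}^b \psi'^2u_k^2\,dt
 \le -\psi'(t_0)u_k(t_0)^2+\frac{C}{k}.
\end{equation}
\end{lemma}

\begin{proof}
For a function $u$, the integrand of $\sum_i \cI(uE_i)$ is $mu'^2-\Ric(\dot\eta)u^2$.
By the definition of $\Ric_N$, it equals
\[ (\psi'u^2)' +m\Big( u'-\frac{\psi'u}{m} \Big)^2
 -\Big( \frac1m+\frac{1}{N-n} \Big)\psi'^2u^2 -\Ric_N(\dot\eta)u^2. \]
If $u=wf$, then $u'-\psi'u/m=w(f'-\epsilon\psi'f/m)$, and hence
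\begin{equation}\label{eq:key}
\begin{split}
mu'^2-\Ric(\dot\eta)u^2
 &=(\psi'u^2)'-\Ric_N(\dot\eta)u^2 \\
 &\quad +w^2\big( mf'^2-2\epsilon\psi'ff'-\delta\psi'^2f^2 \big).
\end{split}
\end{equation}
The last bracket is at most $C_0f'^2-(\delta/2)\psi'^2f^2$,
where $C_0=m+2\epsilon^2/\delta$ if $\delta>0$, and $C_0=m$ if $\delta=\epsilon=0$.
Take $f=\phi(\tau_\epsilon/k)$, which vanishes near $b$ by completeness.
Since $d\tau_\epsilon=w^{-2}dt$, we have $\int_{t_0}^b w^2f'^2\,dt \le k^{-1}\int_\R \phi'^2$.
Integrating \eqref{eq:key} over $[t_0,b)$ gives \eqref{eq:index}.
\end{proof}

\begin{proposition}[Complete geodesics]\label{pr:line}
If $\eta$ is $\epsilon$-complete and $\cI \ge 0$ on compactly supported sections,
then $\eta$ is not generic.
\end{proposition}

\begin{proof}
Now $u_k$ has compact support, and we apply \eqref{eq:index} with $t_0$ to the left of it.
Every term on the left-hand side is nonnegative, so every term tends to $0$ as $k \to \infty$.
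Thus $\delta\psi' \equiv 0$ and $\cI(u_kE_i) \to 0$.
For a compactly supported section $Z$ and large $k$,
the Cauchy--Schwarz inequality for the nonnegative form $\cI$ gives
\[ \cI(wE_i,Z)^2 =\cI(u_kE_i,Z)^2 \le \cI(u_kE_i)\,\cI(Z) \to 0. \]
Hence $\int \ip{w''E_i+w\sR E_i}{Z}\,dt=0$ for all $i$ and $Z$, that is, $\sR+(w''/w)\Id \equiv 0$.
If $\delta>0$, then $\psi$ and $w$ are constant, so $\sR \equiv 0$.
Otherwise $N=n-m$, $\epsilon=0$ and $w''/w=\psi''/m+\psi'^2/m^2$.
In both cases $\eta$ is not generic.
\end{proof}

\begin{proposition}[Future complete geodesics]\label{pr:ray}
Let $\eta$ be future $\epsilon$-complete and $\sB$ be an endomorphism of the fiber $Q(t_0)$.
Suppose that
\begin{equation}\label{eq:bdry}
\ip{\sB V(t_0)}{V(t_0)}+\cI_{t_0}(V) \ge 0
\end{equation}
for every section $V$ on $[t_0,b)$ that vanishes near $b$.
Then $\trace\sB-\psi'(t_0) \ge 0$.
\end{proposition}

\begin{proof}
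Sum \eqref{eq:bdry} over $V=u_kE_i$ and use \eqref{eq:index}.
For large $k$ we obtain $0 \le w(t_0)^2(\trace\sB-\psi'(t_0))+C/k$, and we let $k \to \infty$.
\end{proof}

\section{Incomplete or non-maximizing}\label{sc:max}

\subsection{Second variation}

A causal vector $v$ is \emph{normal} to a submanifold $S$ at $x$
if $g_v(v,\cdot)$ vanishes on $T_xS$.

\begin{lemma}[Second variation]\label{lm:var}
Let $S$ be a $C^2$-submanifold, possibly a point,
and let $\eta:[0,l] \lra M$ be a causal geodesic with $\eta(0) \in S$ and $\ell(\eta)=d(S,\eta(l))$.
Then $\dot\eta(0)$ is normal to $S$.
If $\nu$ is a local $C^1$-normal field of $S$ extending $\dot\eta(0)$, then
\begin{equation}\label{eq:var}
\ip{D^\nu_{V(0)}\nu}{V(0)}+\cI(V) \ge 0
\end{equation}
for every piecewise smooth field $V \perp \dot\eta$ with $V(0) \in TS$ and $V(l)=0$.
\end{lemma}

\begin{proof}
A smooth field $V$ along $\eta$ with $V(0) \in TS$ and $V(l)=0$ is the variational field of
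some $\zeta(t,s)$, smooth in $t$ and $C^2$ in $s$, with $\zeta(0,s) \in S$ and $\zeta(l,s)=\eta(l)$.
Put $T=\del_t\zeta$ and $U=\del_s\zeta$, and use $T$ as the reference vector.
For small $s$ we cannot have $L(T)<L(\dot\eta)$ on all of $[0,l]$,
since $\zeta(\cdot,s)$ would then be timelike and longer than $\eta$.
By \eqref{eq:metric} and $D_sT=D_tU$,
\begin{equation}\label{eq:first}
\del_s L(T) =g_T(T,D_tU) =\del_t[g_T(T,U)]-g_T(D_tT,U).
\end{equation}
At $s=0$ this is $\ip{\dot\eta}{V}'$.
For $V=(1-t/l)P$, with $P$ parallel and $P(0) \in TS$, it is the constant $-\ip{\dot\eta}{P}/l$.
As $s$ may have either sign, this constant vanishes.
Hence $\dot\eta(0)$ is normal to $S$.

Now let $V \perp \dot\eta$; by approximation we may take $V$ smooth.
Then \eqref{eq:first} vanishes at $s=0$.
Put $\alpha:=\ip{\dot\eta}{D_sU|_{s=0}}$.
Differentiating \eqref{eq:first} and using \eqref{eq:metric} and \eqref{eq:lin}, we find
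\begin{equation}\label{eq:second}
\begin{split}
\del_s^2 L(T)\big|_{s=0}
 &=\big( \ip{V'}{V}+\alpha \big)'-\ip{V''+\sR V}{V} \\
 &=\ip{V'}{V'}-\ip{\sR V}{V}+\alpha'.
\end{split}
\end{equation}
Here $\alpha(l)=0$, and differentiating $g_\nu(\nu,U)=0$ along $\zeta(0,\cdot)$
gives $\alpha(0)=-\ip{D^\nu_{V(0)}\nu}{V(0)}$.
So the integral of \eqref{eq:second} is the left-hand side of \eqref{eq:var}; call it $c$.

In $h$-exponential coordinates along $\eta$, add to $\zeta$ a term $s^2A(t)/2$ with $A(0)=A(l)=0$.
This leaves $V$ unchanged and adds $\ip{\dot\eta}{A}$ to $\alpha$,
and $\ip{\dot\eta}{A}$ can be any smooth function vanishing at $0$ and $l$.
We can therefore make \eqref{eq:second} constant in $t$.
Then $L(T)=L(\dot\eta)+cs^2/(2l)+o(s^2)$ uniformly in $t$, which forces $c \ge 0$.
\end{proof}

In the lightlike case, $\cI(V)$ depends only on the class of $V$ in $Q$.
Thus the lemma applies to sections of $Q$ by lifting them to $\dot\eta^\perp$.

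\subsection{Trapped surfaces, lines and rays}

The \emph{weighted expansion} along $\eta:[0,b) \lra M$ at time $t_0$ is
\[ \theta_1(t_0):=\trace\sB-\psi'(t_0), \]
where $\sB$ is defined in the following two situations.

\begin{enumerate}[(a)]
\item
The geodesic $\eta$ starts normally from a spacelike $C^2$-submanifold $S$ of dimension $m$, and $t_0=0$.
Extend $\dot\eta(0)$ to a local $C^1$-normal field $\nu$ with $L(\nu)$ constant.
Then $\sB v:=D^\nu_v\nu$ is an endomorphism of $Q(0) \cong T_{\eta(0)}S$.

\item
The set $S=\{\eta(0)\}$ is a point.
Let $\sJ$ solve $\sJ''+\sR\sJ=0$ on $Q$ with $\sJ(0)=0$ and $\sJ'(0)=\Id$.
If $\sJ(t_0)$ is invertible, then $\sB:=\sJ'(t_0)\sJ(t_0)^{-1}$.
\end{enumerate}

\begin{definition}[Trapped surfaces]
A compact spacelike $C^2$-submanifold of codimension $2$ without boundary is \emph{$\psi$-trapped}
if $\theta_1(0)<0$ for both lightlike normal directions at each of its points.
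\end{definition}

\begin{corollary}[Incompleteness of lines and rays]\label{cr:inc}
Let $\eta$ be a causal geodesic with $\Ric_N(\dot\eta) \ge 0$,
where $N \in (-\infty,n-m] \cup [n,+\infty]$, and let $\epsilon$ satisfy \eqref{eq:range}.
\begin{enumerate}[{\rm (1)}]
\item
If $\eta$ is a generic line, then it is $\epsilon$-incomplete.
\item
If $\eta$ is an $S$-ray and $\theta_1(t_0)<0$ in situation {\rm (a)} or {\rm (b)},
then it is future $\epsilon$-incomplete.
\end{enumerate}
\end{corollary}

\begin{proof}
(1)
Lemma~\ref{lm:var}, with $S$ a point, shows that $\cI \ge 0$ on compactly supported sections.
Apply Proposition~\ref{pr:line}.

(2)
By Proposition~\ref{pr:ray} it suffices to verify \eqref{eq:bdry}.
In situation (a), this is \eqref{eq:var}.
In situation (b), extend $V$ to $[0,t_0]$ by $Y(t)=\sJ(t)\sJ(t_0)^{-1}V(t_0)$.
As $Y''+\sR Y=0$ and $Y(0)=0$, this piece contributes
$\ip{Y'(t_0)}{Y(t_0)}=\ip{\sB V(t_0)}{V(t_0)}$ to the index form.
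Hence \eqref{eq:bdry} is \eqref{eq:var} for the extended field.
\end{proof}

\section{Causal lines}\label{sc:line}

Neither the curvature nor the weight appears in this section.
The first lemma is a form of the classical fact that a chronological spacetime
without lightlike lines is strongly causal, and hence non-imprisoning \cite[Section~6.4]{HE}.

\begin{lemma}[Bounded number of visits]\label{lm:visit}
Let $(M,L)$ be chronological and without lightlike lines, and let $K \subset M$ be compact.
There is a number $j_K$ with the following property:
If a causal curve, parametrized by $h$-arclength, lies in $K$ at times $t_1,\dots,t_j$
with $t_{i+1} \ge t_i+1$, then $j \le j_K$.

In particular, the causal curves contained in $K$ have uniformly bounded $h$-length,
and every future or past inextendible causal curve is unbounded.
\end{lemma}

\begin{proof}
Suppose not.
For each $k$, cover $K$ by finitely many balls of radius $1/k$,
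and take a curve with so many visits that $k+1$ of them fall in the same ball.
Passing to a subsequence, we obtain causal curves $\gamma_k:[0,b_k] \lra M$ with $b_k \to \infty$,
both of whose endpoints converge to one point $x$.
By (C), applied at each end, we may assume that $\gamma_k(t) \to \sigma(t)$
and $\gamma_k(b_k-t) \to \sigma(-t)$ for $t \ge 0$,
where $\sigma$ is an inextendible causal curve through $x$.
It is not achronal, by (B) and the absence of lightlike lines.
Hence $\sigma(-t) \ll \sigma(t)$ for some $t>0$, by (A).
For large $k$ this gives $\gamma_k(b_k-t) \ll \gamma_k(t) \le \gamma_k(b_k-t)$,
contrary to chronology.
\end{proof}

The next lemma takes the place of the analysis of Cauchy horizons.

\begin{lemma}[Distant points with bounded past]\label{lm:far}
Let $(M,L)$ be as in Lemma~$\ref{lm:visit}$, and let $S$ be nonempty and compact.
Then there are points $q \in I^+(S)$, arbitrarily far from $S$,
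such that $\overline{I^+(S)} \cap J^-(q)$ is bounded and contained in $J^+(S)$.
\end{lemma}

\begin{proof}
Let $\rho$ be the $h$-distance from $S$, and fix $r>1$.
The set $\Sigma:=I^+(S) \cap \{\rho=r\}$ is nonempty,
because a future inextendible timelike curve from $S$ is unbounded.
We claim that some $p \in \Sigma$ satisfies
\begin{equation}\label{eq:conf}
I^+(S) \cap I^-(p) \subset \{\rho \le r+1\}.
\end{equation}
If $p \in \Sigma$ violates \eqref{eq:conf}, then some timelike curve from $S$ to $p$
passes through $\{\rho>r+1\}$.
Before doing so it meets $\Sigma$ at a point $p'$,
and its segment from $p'$ to $p$ has $h$-length greater than $1$.
If every point of $\Sigma$ violated \eqref{eq:conf}, we could repeat this with $p'$, and so on.
Joining the segments would contradict Lemma~\ref{lm:visit} for $K=\{\rho=r\}$.
This proves the claim.

Take $q \in I^+(S) \cap I^-(p)$ so close to $p$ that $\rho(q)>r-1$.
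Any $x \in \overline{I^+(S)} \cap J^-(q)$ lies in the open set $I^-(p)$,
so it is a limit of points $x_j \in I^+(S) \cap I^-(p)$.
By \eqref{eq:conf}, timelike curves from $S$ to $x_j$ stay in $\{\rho \le r+1\}$,
and so have bounded $h$-length.
Therefore $\rho(x) \le r+1$, and $x \in J^+(S)$ by (C).
\end{proof}

The lemma also holds with future and past interchanged, by the same proof.
We can now prove the causal statement behind the Hawking--Penrose theorem
(\cite[Theorem~2.71]{Min-causality} in the present setting).

\begin{theorem}[Lines or rays]\label{th:core}
If $(M,L)$ is chronological and has no causal line,
then there is a lightlike $S$-ray for every nonempty compact set $S$.
\end{theorem}

\begin{proof}
It suffices to show that $E:=J^+(S) \setminus I^+(S)$ is unbounded.
Indeed, causal curves from $S$ to a divergent sequence in $E$ avoid the open set $I^+(S)$ by (A).
By (C) they have a future inextendible limit curve, which also avoids $I^+(S)$
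and is thus a lightlike $S$-ray.

Suppose that $E$ is bounded.
Choose $q_k$ as in Lemma~\ref{lm:far}, with $\rho(q_k)>k$.
Apply the past version of that lemma to the set $\{q_k\}$.
It gives $p_k \ll q_k$ such that $\overline{I^-(q_k)} \cap J^+(p_k)$ is bounded.
We take $p_k$ so far away that $\rho(p_k)>k$
and $p_k$ lies outside the bounded set $I^+(S) \cap J^-(q_k)$.
Thus $p_k \notin I^+(S)$.

All causal curves from $p_k$ to $q_k$ lie in $\overline{I^-(q_k)} \cap J^+(p_k)$,
so their $h$-lengths are bounded.
By (C), one of them, $\gamma_k$, is maximizing.
It starts outside $I^+(S)$ and ends inside, so it meets $\del I^+(S)$.
By the choice of $q_k$, it does so at a point of $J^+(S)$, hence of $E$.
Parametrize $\gamma_k$ by $h$-arclength so that $\gamma_k(0) \in E$.
Since $E$ is bounded and both endpoints diverge, (C) gives an inextendible limit curve $\gamma$.
For $s<t$, (C) and (A) yield
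\[ \ell(\gamma|_{[s,t]}) \ge \limsup_{k} \ell(\gamma_k|_{[s,t]})
 =\limsup_{k} d\big( \gamma_k(s),\gamma_k(t) \big) \ge d\big( \gamma(s),\gamma(t) \big). \]
By (B), $\gamma$ is a causal line, a contradiction.
\end{proof}

\section{Singularity theorems}\label{sc:sing}

\subsection{The Hawking--Penrose theorem}

A closed achronal set $S$ is \emph{without edge} if each $x \in S$ has an open neighborhood $U$
in which every timelike curve from $I^-(x;U)$ to $I^+(x;U)$ meets $S$.
Here $I^\pm(x;U)$ are the chronological future and past of $x$ in the spacetime $U$.

\begin{theorem}[Weighted Finsler Hawking--Penrose theorem, \cite{LMO}]\label{th:HP}
Let $N \in (-\infty,0] \cup [n,+\infty]$.
Assume that the weighted Finsler spacetime $(M,L,\psi)$ is chronological,
that the causal genericity and causal $N$-convergence conditions hold,
and that $M$ contains a nonempty set $S$ of one of the following kinds:
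\begin{enumerate}[{\rm (i)}]
\item a compact achronal set without edge;
\item a $\psi$-trapped surface;
\item a point such that $\theta_1$ takes a negative value along each lightlike geodesic issued from it.
\end{enumerate}
Then some inextendible timelike or lightlike geodesic is $\epsilon$-incomplete
for every $\epsilon$ in its range \eqref{eq:range}.
This includes $\epsilon=0$ $(\psi$-incompleteness$)$ and,
if $N \in [n,+\infty)$, also $\epsilon=1$ $($ordinary incompleteness$)$.
\end{theorem}

For $N \ne 0$ the genericity condition is the unweighted one, and this is \cite[Theorem~8.9]{LMO}.
For $N=0$ it is weighted along timelike geodesics only, as in \cite[Remark~8.10]{LMO}.

\begin{proof}
Suppose that each inextendible causal geodesic is $\epsilon$-complete for some $\epsilon$ in its range,
possibly depending on the geodesic.
By Corollary~\ref{cr:inc}(1) there is no causal line,
so Theorem~\ref{th:core} provides a lightlike $S$-ray $\eta$.
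In case (ii) it is normal to $S$ by Lemma~\ref{lm:var}.
Thus, in cases (ii) and (iii), it contradicts Corollary~\ref{cr:inc}(2).

In case (i), $\eta$ is unbounded by Lemma~\ref{lm:visit},
so there is a largest $t$ with $\eta([0,t]) \subset S$.
Take $U$ as above for $x=\eta(t)$.
For all $t'>t$ close to $t$, the openness of $\ll$ in $U$ gives a timelike curve in $U$
from $I^-(x;U)$ to $I^+(x;U)$ through $\eta(t')$.
This curve meets $S$.
It cannot do so before $\eta(t')$, because $\eta$ avoids $I^+(S)$.
It cannot do so after $\eta(t')$, because $x \le \eta(t')$ and $S$ is achronal.
Hence $\eta(t') \in S$, contradicting the choice of $t$.
\end{proof}

\subsection{Further consequences}

Sections~\ref{sc:index} and \ref{sc:max} also replace the Raychaudhuri analysis
in the following results of \cite{LMO}.
For these we quote the same causality statements as \cite{LMO} does,
and claim no simplification of those statements.

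\begin{remark}[The theorems of Penrose and Hawking]
If $M$ has a non-compact Cauchy hypersurface,
then every nonempty compact set $S$ has a lightlike $S$-ray \cite[Theorem~2.67]{Min-causality}.
Suppose that $S$ is $\psi$-trapped and that $\Ric_N \ge 0$ on lightlike vectors,
with $N \in (-\infty,1] \cup [n,+\infty]$.
By Corollary~\ref{cr:inc}(2), the ray is future $\epsilon$-incomplete throughout its range.
This is \cite[Theorem~8.4]{LMO}.

A compact spacelike hypersurface $S$ has a causal $S$-ray
after passing to a covering in which $S$ is acausal
(\cite[Section~2.15, Theorem~6.48]{Min-Rev}; see \cite[Section~8.2]{LMO} for the Finsler case).
The ray is normal to $S$, hence timelike.
Suppose that $\theta_1<0$ on $S$ and that $\Ric_N \ge 0$ on timelike vectors,
with $N \in (-\infty,0] \cup [n,+\infty]$.
By Corollary~\ref{cr:inc}(2), the ray and its projection to $M$
are future $\epsilon$-incomplete throughout their range.
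This is \cite[Theorem~8.13]{LMO}.

Similarly, a chronological spacetime with no time function contains a lightlike line
\cite[Theorem~2.64]{Min-causality}.
Applying Corollary~\ref{cr:inc}(1) to it gives \cite[Theorem~8.6]{LMO}.
\end{remark}

\begin{remark}[Conjugate points]
If a causal geodesic has no pair of conjugate points, then $\cI \ge 0$ on compactly supported sections.
This is Jacobi's classical criterion:
Starting $\sJ$ as in (b) to the left of the support of $V$,
one has $\cI(V)=\int |V'-\sJ'\sJ^{-1}V|^2\,dt$.
By Proposition~\ref{pr:line}, a generic causal geodesic with $\Ric_N(\dot\eta) \ge 0$
therefore has a pair of conjugate points or is $\epsilon$-incomplete throughout its range.
This recovers \cite[Theorems~7.11, 7.12]{LMO} and their extremal cases.
\end{remark}

\begin{remark}[Bonnet--Myers theorem]
Let $\eta:[0,l] \lra M$ be a maximizing timelike geodesic of unit speed
with $\Ric_N(\dot\eta) \ge K>0$, where $N \in (n,+\infty)$.
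For $\epsilon=1$ we have $w=1$ and $\delta=1/(N-n)$,
so the last bracket in \eqref{eq:key} is at most $Nf'^2$.
With $f=\sin(\pi t/l)$, Lemma~\ref{lm:var} gives $0 \le \int_0^l (Nf'^2-Kf^2)\,dt$,
that is, $l \le \pi\sqrt{N/K}$.
The case $N=n$ follows by letting $N \downarrow n$.
In a globally hyperbolic spacetime, causally related points are joined by a maximizing geodesic
\cite[Proposition~6.9]{Min-Ray}, and we obtain the diameter bound of \cite[Theorem~5.17]{LMO}.
\end{remark}

\end{document}
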